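\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathcal R}
\def\S{\mathcal S}
\def\D{\mathcal D}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\WW{\mathbb W}
\def\VV{\mathbb V}
\def\XX{\mathbb X}
\def\eps{\varepsilon}
\def\sgrad{s\cdot\nabla}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\title{A perfectly matched layer of zero thickness and optimal size\\ for $P_N$-approximations in radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
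Vacuum boundary conditions destroy the sparsity of $P_N$-finite element methods for radiative transfer. Egger and Schlottbom restored it by meshing an absorbing layer around the domain. Their error bound contains a consistency error and a best-approximation error on the enlarged domain. We replace this layer by $L$ auxiliary fields on the boundary, each of which costs $O(N^2)$ matrix entries per boundary vertex. The error is then bounded by the best-approximation error on the physical domain plus a consistency error $\eps$. For elementwise constant coefficients the constant is $\sqrt2$, even without absorption. The choice $L=(N+1)/2$ gives $\eps=0$, and $L\sim\pi^{-2}\lambda\log(N/\lambda)$ suffices for $\eps=e^{-\lambda}$. We prove that this is asymptotically optimal, including the factor $\pi^{-2}$, among all layers that couple only neighbouring moments. For each nonnegative source, $O(|\log h|^2)$ fields give quasi-optimality without a consistency term on fine meshes, uniformly in $N$ and at asymptotically negligible cost. A least-squares variant also covers voids.
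\end{abstract}

\section{Introduction}

The stationary transport of particles through a bounded medium $\R$ surrounded by vacuum is modelled by
\begin{alignat}{2}
\sgrad u(r,s)+\mu(r)u(r,s)&=\int_\S k(r,s\cdot s')u(r,s')\,ds'+q(r,s)&\quad&\text{in }\R\times\S,\label{eq:rte1}\\
u(r,s)&=0&&\text{on }\partial\R\times\S,\ s\cdot n(r)<0.\label{eq:rte2}
\end{alignat}
Here $u$ is the particle density, $\S$ the unit sphere, $n$ the outer normal, $\mu$ the attenuation, $k$ the scattering kernel, and $q$ the source. The $P_N$-approximation expands $u$ in the spherical harmonics of degree at most $N$. On a spatial mesh of size $h$, equation \eqref{eq:rte1} then leads to matrices with $O(h^{-3}N^2)$ nonzero entries. In variational methods \cite{ES12,MRS}, however, condition \eqref{eq:rte2} produces the half-space form
\begin{equation}\label{eq:b}
b(u,v)=\int_{\partial\R}\int_\S|s\cdot n|\,u\,v\,ds\,dr ,
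\end{equation}
whose matrix has up to order $N^4$ entries per boundary vertex. Dargaville et al.\ \cite{Darg} name such terms as one of the two main obstacles to scalable $P_N$-solvers.

Egger and Schlottbom \cite{ES18} avoid \eqref{eq:b} by a perfectly matched layer. They enlarge $\R$ to a domain $\R^\ell$ by a layer of thickness $\ell$ and absorption $a$, impose a reflection condition on $\partial\R^\ell$, and discretize the resulting problem, with solution $w$, by a mixed method. Their main estimate, the last theorem in \cite[Section~5]{ES18}, bounds the error on $\R\times\S$ by
\begin{equation}\label{eq:old}
Ce^{-a\ell}\|q\|_{L^2}+C'\inf_{v_h}\|w-v_h\|_{\R^\ell\times\S},
\end{equation}
where the last norm is the energy norm on the enlarged domain. The two terms compete. Increasing $\ell$ adds planes of elements, and increasing $a$ steepens the function $w$ that has to be approximated in the layer. The constants may grow with $a$, the medium is assumed to be uniformly absorbing, and the layer has to satisfy an angle condition.

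In this paper we construct a layer that needs no mesh of its own. There are two steps.
\begin{itemize}
\item[(i)] We replace $|s\cdot n|$ by a sum of $L$ simple rational functions of $s\cdot n$. Each of them is realized \emph{exactly} on the $P_N$-space by one auxiliary boundary field, which we call a sheet. A sheet needs $O(N^2)$ matrix entries per vertex for any direction of the normal.
\item[(ii)] We choose the rational functions so that they reproduce the moments of $|s\cdot n|$ up to a relative error $\eps$. This takes fewer sheets than a pointwise approximation would.
\end{itemize}
The mixed method with this layer has $O(h^{-3}N^2+Lh^{-2}N^2)$ nonzero entries, and we prove the following.
\begin{itemize}
\item[(iii)] In the energy norm of the physical domain,
\begin{equation}\label{eq:new}
\tnorm{u-u_h}\le C_\theta\Big(\inf_{v_h}\tnorm{u-v_h}+\eps\tnorm{u}\Big);
\end{equation}
see Theorem~\ref{thm:main}. The constant does not depend on the layer, and it equals $\sqrt2$ for elementwise constant coefficients. No absorption is required. By Theorem~\ref{thm:layers}, one has $\eps=0$ for $L=(N+1)/2$, and $\eps=e^{-\lambda}$, $1\le\lambda\le N$, for
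\begin{equation}\label{eq:size}
L=\pi^{-2}(\lambda+O(1))\big(\log(N/\lambda)+O(1)\big).
\end{equation}
With $L=O(|\log h|^2)$, the consistency term can be dropped on fine meshes for each nonnegative source, uniformly in $N$; see Corollary~\ref{cor:free}.
\item[(iv)] The size \eqref{eq:size} is optimal, and its leading term is exact as $\lambda\to\infty$ and $N/\lambda\to\infty$; see Theorem~\ref{thm:lower}. The lower bound holds for every layer that couples only neighbouring even degrees, which includes that of \cite{ES18}. It follows that such a layer can be free of consistency errors with $O(h^{-3}N^2)$ unknowns if and only if $N=O(h^{-1})$.
\end{itemize}

Let us comment on related work. Our variational setting is that of \cite{ES12}, and the use of a layer to retain sparsity is due to \cite{ES18}; see also \cite{PCA}. Stable boundary conditions for the $P_N$-equations are studied in \cite{BST}. For elliptic and wave equations, discrete layers based on Zolotarev's rational approximations go back to \cite{IDK,ADGK}; see also \cite{HW,DGK}. We borrow this idea, together with the approximation of Markov functions by rational Gauss rules \cite{BBL,Gon}. Low-rank approximation of Cauchy matrices is treated in \cite{BT,Mou}. To our knowledge, the sheets in (i) and the estimates in (iii) and (iv) are new.

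The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:sheet} and~\ref{sec:param} carry out steps (i) and (ii). The error estimate is proved in Section~\ref{sec:mixed} and applied to finite elements in Section~\ref{sec:fem}. Section~\ref{sec:lower} contains the lower bound. We end with a least-squares method for media with voids and with the limits of our results.

\section{Preliminaries and notation}\label{sec:prelim}

As in \cite{ES18}, we assume that
\begin{itemize}
\item[(A1)] $\R\subset\RR^3$ is a bounded convex domain.
\end{itemize}
We put $\D=\R\times\S$, $\partial\D=\partial\R\times\S$, and $\xi=s\cdot n$. Logarithms are natural, and $x\asymp y$ means that $x/y$ lies between two positive absolute constants.

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\D)$, and we add a subscript for other domains. With $\|v\|_b^2=b(v,v)$, let $\WW$ be the Hilbert space of functions for which
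\[
\|v\|_\WW^2=\|v\|^2+\|\sgrad v\|^2+\|v\|_b^2
\]
is finite. The inflow trace $v_-$ is the trace of $v$ multiplied by the indicator of $\{\xi<0\}$. The even and odd parts of $v$ are $v^\pm(r,s)=\frac12(v(r,s)\pm v(r,-s))$. We denote by $\WW^+$ the even functions in $\WW$ and by $\VV^-$ the odd functions in $L^2(\D)$. Integration along the chords of $\R$ gives
\begin{equation}\label{eq:friedrichs}
\|v\|^2\le d\,\|v\|_b^2+d^2\|\sgrad v\|^2\qquad\text{for }v\in\WW^+,\quad d=\operatorname{diam}\R .
\end{equation}

Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$. Throughout, $N$ is odd, $\SS_N=\bigoplus_{l\le N}\mathcal H_l$, and $\SS_N^\pm$ are its even and odd subspaces. In a fixed standard basis, multiplication by a component of $s$ maps a harmonic of degree $l$ to a combination of boundedly many harmonics of degrees $l\pm1$. For a unit vector $n$ we set
\[
H(v,w)=\int_\S|\xi|\,v\,w\,ds,\qquad\|v\|_H^2=H(v,v).
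\]

\subsection{Basic assumptions and well-posedness}
The coefficients are measurable and satisfy
\begin{itemize}
\item[(A2)] $0\le\mu\le\overline\mu$;
\item[(A3)] $0\le k\le\overline k$ and $\int_\S k(r,s\cdot s')\,ds'\le\mu(r)$.
\end{itemize}
Let $\K$ be the integral operator in \eqref{eq:rte1} and $\C=\mu-\K$. The operator $\C$ is self-adjoint, preserves parity, and satisfies $0\le\C\le2\overline\mu$. For fixed $r$, it acts on each $\mathcal H_l$ as a scalar. We use the following result of \cite{ES14}; see also \cite[Section~2]{ES18}.

\begin{theorem}\label{thm:wp}
Let (A1)--(A3) hold. For $q\in L^2(\D)$ and inflow data $g$ with $\|g\|_b<\infty$, there is a unique $u\in\WW$ with $\sgrad u+\C u=q$ and $u_-=g$. It is the limit of the source iteration, and $\|u\|_\WW\le C(\|q\|+\|g\|_b)$ with $C$ depending only on $\overline\mu$ and $d$.
\end{theorem}

\bigskip
\begin{center}\sc Part 1: A layer of zero thickness\end{center}

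This part concerns the angular variable only. The normal $n$ is fixed but arbitrary.

\section{Sparse realization of rational weights}\label{sec:sheet}

If tangential derivatives are neglected, an absorbing half-space has the even-parity energy $\int_0^\infty(\xi^2|w'|^2+|w|^2)\,dx$, where $x$ is the optical depth. Its minimum for given $w(0)$ is $|\xi|\,w(0)^2$, and the contributions of the individual normal modes are displayed by the identity
\begin{equation}\label{eq:int}
|\xi|=\frac2\pi\int_0^\infty\frac{\xi^2}{\xi^2+\tau^2}\,d\tau .
\end{equation}
This motivates keeping finitely many modes.

\begin{definition}\label{def:layer}
A \emph{layer with $L$ sheets} is given by numbers $\omega_0\ge0$ and $\omega_j,\tau_j>0$, $1\le j\le L$. Its weight is
\[
\beta(\xi)=\omega_0+\sum_{j=1}^L\omega_j\frac{\xi^2}{\xi^2+\tau_j^2}.
\]
The layer has \emph{accuracy} $\eps\ge0$ if
\begin{equation}\label{eq:acc}
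\|v\|_H^2\le\int_\S\beta(\xi)v^2\,ds\le(1+\eps)\|v\|_H^2\qquad\text{for all }v\in\SS_N .
\end{equation}
\end{definition}

Since $\SS_N$ is rotation invariant, \eqref{eq:acc} does not depend on $n$. The Galerkin matrix of $\beta$ is still dense. The next lemma shows that it is the Schur complement of a sparse matrix.

\begin{lemma}\label{lem:sheet}
For every $\tau>0$ there is a symmetric positive definite operator $A_\tau$ on $\SS_N$ which preserves parity and satisfies
\begin{equation}\label{eq:sheet}
\int_\S\frac{\xi^2}{\xi^2+\tau^2}v^2\,ds=\min_{z\in\SS_N}\Big\{\|v-z\|_\S^2+\tau^{-2}(A_\tau z,z)_\S\Big\}\qquad\text{for all }v\in\SS_N .
\end{equation}
It couples $\mathcal H_l$ only to $\mathcal H_l$ and $\mathcal H_{l\pm2}$. In the standard basis it has $O(N^2)$ nonzero entries, uniformly in $n$ and $\tau$.
\end{lemma}

\begin{proof}
Define $A_\tau$ by the positive definite quadratic form
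\[
(A_\tau z,z)_\S=\min_{y\perp\SS_N}\big\{\|\xi(z+y)\|_\S^2+\tau^2\|y\|_\S^2\big\}.
\]
Since $\|v-z-y\|_\S^2=\|v-z\|_\S^2+\|y\|_\S^2$, the right side of \eqref{eq:sheet} is the minimum of $\|v-w\|_\S^2+\tau^{-2}\|\xi w\|_\S^2$ over all $w\in L^2(\S)$. Pointwise minimization gives the left side.

Let $\Pi$ be the orthogonal projection onto $\SS_N$ and $\Pi'=I-\Pi$. Carrying out the minimization over $y$ yields
\[
A_\tau=\Pi\xi^2\Pi-E_\tau,\qquad E_\tau=\Pi\xi^2\Pi'\,(\Pi'\xi^2\Pi'+\tau^2)^{-1}\,\Pi'\xi^2\Pi .
\]
All factors preserve parity. The first term has boundedly many entries per row. Since $\Pi'\xi^2$ vanishes on $\mathcal H_l$ for $l\le N-2$, the operator $E_\tau$ consists of one block on $\mathcal H_{N-1}$ and one on $\mathcal H_N$. These have at most $(2N-1)^2+(2N+1)^2$ entries together.
\end{proof}

\begin{remark}
The correction $E_\tau$ acts as a transparent boundary condition in the degree $l$, and it is the reason why no angular truncation error arises in the layer. In the basis with polar axis $n$ it is diagonal, and its entries are Jacobi continued fractions that depend only on $N$, $\tau$, and the azimuthal order. Only the two top degrees have to be rotated into the standard basis.
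\end{remark}

\section{Choice of the layer parameters}\label{sec:param}

For $v\in\SS_N$, integrate $v^2$ over the azimuth about $n$ and take the even part in $\xi$. The result is an even polynomial $p$ of degree at most $2N$, nonnegative on $[-1,1]$, with
\begin{equation}\label{eq:p}
\int_\S f(\xi)v^2\,ds=\int_{-1}^1f(\xi)p(\xi)\,d\xi\qquad\text{for all even }f .
\end{equation}
We therefore need quadrature rules for \eqref{eq:int} that are accurate after integration against such $p$.

\subsection{An exactly transparent layer}

\begin{lemma}\label{lem:exact}
There is a layer with $L=(N+1)/2$ sheets and accuracy $0$.
\end{lemma}

\begin{proof}
The functions
\[
\psi_i(x)=\int_0^1\frac{\xi^{2i+2}}{(1-x)\xi^2+x}\,d\xi,\qquad0\le i\le N,
\]
are continuous on $[0,1]$. We claim that they form a Chebyshev system. Suppose that $\sum_ic_i\psi_i$ vanishes at distinct points $x_0,\dots,x_N$, and put $P(t)=\sum_ic_it^i$. The affine functions $\ell_j(t)=(1-x_j)t+x_j$ are pairwise linearly independent, so $P/\prod_j\ell_j$ is a linear combination of the $1/\ell_j$. Hence $\int_0^1\xi^2P(\xi^2)^2/\prod_j\ell_j(\xi^2)\,d\xi=0$, and $P=0$.

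For a Chebyshev system of $2L$ continuous functions on $[0,1]$ and a finite positive measure with infinite support, there is an exact quadrature rule with $L$ interior nodes and positive weights \cite[Chapter~II]{KS}. We apply this to the image of $\frac2\pi(1+\tau^2)^{-1}d\tau$ under $x=\tau^2/(1+\tau^2)$. Because
\[
\frac{\xi^2}{\xi^2+\tau^2}=\frac1{1+\tau^2}\,\frac{\xi^2}{(1-x)\xi^2+x},
\]
the rule defines a weight $\beta$ with $\int_0^1\beta(\xi)\xi^{2i}\,d\xi=\int_0^1\xi^{2i+1}\,d\xi$ for $0\le i\le N$. Now use \eqref{eq:p}.
\end{proof}

\subsection{Quadrature estimates}
To obtain smaller layers, we split the integral \eqref{eq:int} at a point $0<\sigma\le1$. On $(\sigma,\infty)$ we use a rational Gauss rule. The argument is classical, cf.\ \cite{BBL,Gon}, and we include it in order to track the constants.

\begin{lemma}\label{lem:zol}
Let $f(\xi)=\frac2\pi\int_\sigma^\infty\frac{\xi^2}{\xi^2+\tau^2}\,d\tau$. For every $M\ge1$ there is a weight $f_M$ with $M$ sheets and $\omega_0=0$ such that
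\[
0\le f(\xi)-f_M(\xi)\le16\exp\Big(-\frac{\pi^2M}{\log(6/\sigma)}\Big)f(\xi)\qquad\text{for }|\xi|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$, $t=\xi^{-2}\ge1$, and $x=\tau^{-2}$. Then $f=\int_E(x+t)^{-1}d\nu(x)$ with $E=[0,\sigma^{-2}]$ and $d\nu=\pi^{-1}x^{-1/2}dx$.

By \cite[Section~3]{BT}, for $\kappa>1$ there is a real rational function of degree at most $M$ whose maximal modulus on $[-\kappa,-1]$ is at most $4\exp(-\pi^2M/\log(4\kappa))$ times its minimal modulus on $[1,\kappa]$. A real M\"obius map takes these intervals to $E$ and $[-\infty,-1]$ if $(1+\kappa)^2/(4\kappa)=1+\sigma^{-2}$. In that case $4\kappa\le(6/\sigma)^2$. We obtain coprime real polynomials $P,Q$ of degree at most $M$ with
\begin{equation}\label{eq:zol}
\frac{P(x)^2Q(-t)^2}{Q(x)^2P(-t)^2}\le16\exp\Big(-\frac{\pi^2M}{\log(6/\sigma)}\Big)\qquad\text{for }x\in E,\ t\ge1 .
\end{equation}
The $M$-point Gauss rule for $d\nu/Q^2$ provides nodes $x_j\in(0,\sigma^{-2})$ and weights $\nu_j>0$ which integrate $\varphi/Q^2$ exactly against $d\nu$ whenever $\varphi$ is a polynomial of degree less than $2M$. Put $f_M=\sum_j\nu_j/(x_j+t)$, that is, $\tau_j=x_j^{-1/2}$ and $\omega_j=\nu_j/x_j$.

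For any real polynomial $\widetilde P$ of degree at most $M$ with $\widetilde P(-t)\ne0$, the function
\[
\frac1{x+t}-\frac{\widetilde P(x)^2Q(-t)^2}{Q(x)^2\widetilde P(-t)^2}\,\frac1{x+t}
\]
is of the form $\varphi/Q^2$. Thus $f-f_M$ is the quadrature error of the second, nonnegative, fraction. The choice $\widetilde P=\prod_j(x-x_j)$ shows that $f-f_M\ge0$. The choice $\widetilde P=P$ and \eqref{eq:zol} give the upper bound.
\end{proof}

On $(0,\sigma)$ no small pointwise relative error is possible near $\xi=0$. Here we use that $p$ is a polynomial.

\begin{lemma}\label{lem:gauss}
Let $p$ be as in \eqref{eq:p}, and put $I=\int_{-1}^1|\xi|p\,d\xi$ and $F(\tau)=\int_{-1}^1\frac{\xi^2p}{\xi^2+\tau^2}\,d\xi$. The $M$-point Gauss--Legendre rule $(\tau_j,w_j)$ on $[0,\sigma]$ satisfies
\[
\frac2\pi\Big|\int_0^\sigma F(\tau)\,d\tau-\sum_{j=1}^Mw_jF(\tau_j)\Big|\le4\cdot5^{-M}e^{4(N+1)\sigma}I .
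\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the path from $-1$ to $1$ along the real axis, with $[-\sigma,\sigma]$ replaced by the upper semicircle of radius $\sigma$. Since $p$ is even, Cauchy's theorem gives, for $\tau>0$,
\[
F(\tau)=\int_{-1}^1\frac{\xi p(\xi)}{\xi+i\tau}\,d\xi=\int_\Gamma\frac{zp(z)}{z+i\tau}\,dz .
\]
For $z\in\Gamma$ we have $|z+i\tau|^2\ge\sigma^2+\tau^2$. The Taylor polynomial of degree $2M-1$ of $\tau\mapsto(z+i\tau)^{-1}$ at $\sigma/2$ therefore leaves a remainder of modulus
\[
\Big|\frac{\tau-\sigma/2}{z+i\sigma/2}\Big|^{2M}\frac1{|z+i\tau|}\le\frac{5^{-M}}\sigma\qquad\text{for }0\le\tau\le\sigma .
\]
So the quadrature error for this function is at most $2\cdot5^{-M}$.

It remains to estimate $\int_\Gamma|zp(z)|\,|dz|$. The straight parts contribute at most $I$. The polynomial $G(z)=\int_0^z\xi p(\xi)\,d\xi$ has degree at most $2N+2$ and takes values in $[0,I/2]$ on $[-1,1]$. Bernstein's growth estimate gives
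\[
|G(z)|\le\tfrac I2\big(|z|+\sqrt{1+|z|^2}\big)^{2N+2}\le\tfrac I2e^{(2N+2)|z|}.
\]
By Cauchy's estimate, $|zp(z)|=|G'(z)|\le\frac I{2\sigma}e^{4(N+1)\sigma}$ for $|z|=\sigma$. The error is thus at most $\frac4\pi5^{-M}(1+\frac\pi2e^{4(N+1)\sigma})I$.
\end{proof}

\subsection{Size of the layer}

\begin{theorem}\label{thm:layers}
Let $N$ be odd and $0<\eps\le1$.
\begin{itemize}
\item[(a)] There is a layer with accuracy $0$ and $L=(N+1)/2$.
\item[(b)] If $M=\lceil\log(1/\eps)\rceil+4\le N+1$, there is a layer with accuracy $\eps$ and
\[
L=M+\Big\lceil\frac M{\pi^2}\log\frac{48(N+1)}M\Big\rceil .
\]
\item[(c)] For $0<\sigma\le1$ there is a layer with $L=\lceil\pi^{-2}\log(32/\eps)\log(6/\sigma)\rceil$ and
\[
|\xi|\le\beta(\xi)\le(1+\eps)|\xi|+\sigma\qquad\text{for }|\xi|\le1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:exact}. For (b), take $\sigma=M/(8(N+1))$. With $M$ nodes on $[0,\sigma]$, the error in Lemma~\ref{lem:gauss} is at most $4\cdot5^{-M}e^{M/2}I\le4e^{-M}I$. With the other $L-M$ nodes, the relative error in Lemma~\ref{lem:zol} is at most $16e^{-M}$. The combined weight $\beta_0$ satisfies
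\[
(1-20e^{-M})I\le\int_{-1}^1\beta_0\,p\,d\xi\le(1+4e^{-M})I .
\]
Since $e^{-M}\le\eps/54$, the weight $\beta=\beta_0/(1-20e^{-M})$ has accuracy $\eps$.

For (c), Lemma~\ref{lem:zol} gives $(1-\eps/2)f\le f_L\le f$, and $0\le|\xi|-f\le\sigma$. Take $\beta=\sigma+f_L/(1-\eps/2)$.
\end{proof}

\bigskip
\begin{center}\sc Part 2: Numerical approximation\end{center}

We now insert the layer into the mixed method of \cite{ES12}, estimate the error and the cost, and show that the cost cannot be reduced.

\section{A mixed variational problem}\label{sec:mixed}

\subsection{Variational characterization}
For the mixed method we assume that
\begin{itemize}
\item[(A4)] $(\C v,v)\ge\gamma\|v\|^2$ for all $v\in\VV^-$ and some $\gamma>0$.
\end{itemize}
The corresponding hypothesis in \cite{ES18} includes the even functions. Condition (A4) admits media without any absorption; for isotropic scattering it holds with $\gamma=\operatorname{ess\,inf}\mu$ whenever this number is positive.

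We write $(v,w)_\C=(\C v,w)$ and define $T=\C^{-1}\sgrad:\WW^+\to\VV^-$. The energy norms are
\[
\|v^+\|_E^2=\|v^+\|_b^2+\|v^+\|_\C^2+\|Tv^+\|_\C^2,\qquad\tnorm v^2=\|v^+\|_E^2+\|v^-\|_\C^2 .
\]
By \eqref{eq:friedrichs} and (A4), $\tnorm v$ is equivalent to $\|v^+\|_\WW+\|v^-\|$. In particular, the solution $u$ of \eqref{eq:rte1}--\eqref{eq:rte2} satisfies $\tnorm u\le C\|q\|$. Condition \eqref{eq:rte2} reads $\xi u^-=|\xi|u^+$, so integration by parts gives, as in \cite{ES12},
\begin{alignat}{2}
b(u^+,v^+)+(\C u^+,v^+)-(u^-,\sgrad v^+)&=(q,v^+)&\qquad&\text{for all }v^+\in\WW^+,\label{eq:var1}\\
(\sgrad u^+,v^-)+(\C u^-,v^-)&=(q,v^-)&&\text{for all }v^-\in\VV^-.\label{eq:var2}
\end{alignat}

\subsection{Galerkin approximation}
We require the usual compatibility condition:
\begin{itemize}
\item[(A5)] $\WW_h^+\subset H^1(\R)\otimes\SS_N^+$ and $\VV_h^-\subset\VV^-$ are nontrivial and of finite dimension, and $\sgrad\WW_h^+\subset\VV_h^-$.
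\end{itemize}
For a layer with weight $\beta$, let $b_L(v,w)=(\beta(\xi)v,w)_{\partial\D}$.

\begin{problem}\label{prob:h}
Find $u_h=u_h^++u_h^-\in\WW_h^+\oplus\VV_h^-$ such that
\begin{alignat}{2}
b_L(u_h^+,v^+)+(\C u_h^+,v^+)-(u_h^-,\sgrad v^+)&=(q,v^+)&\qquad&\text{for all }v^+\in\WW_h^+,\label{eq:h1}\\
(\sgrad u_h^+,v^-)+(\C u_h^-,v^-)&=(q,v^-)&&\text{for all }v^-\in\VV_h^-.\label{eq:h2}
\end{alignat}
\end{problem}

Let $P$ be the $\C$-orthogonal projection of $\VV^-$ onto $\VV_h^-$, and let $\theta\ge1$ be the smallest number with $\|Tv\|_\C\le\theta\|PTv\|_\C$ on $\WW_h^+$. Testing with $\sgrad v\in\VV_h^-$ gives $\|PTv\|_\C\ge(2\overline\mu)^{-1/2}\|\sgrad v\|$. Hence $\theta^2\le2\overline\mu/\gamma$. If $\C$ maps $\VV_h^-$ into itself, then $\theta=1$.

\begin{theorem}\label{thm:main}
Let (A1)--(A5) hold and let the layer have accuracy $\eps\ge0$. Then Problem~\ref{prob:h} has a unique solution for every $q\in L^2(\D)$, and
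\begin{equation}\label{eq:main}
\tnorm{u-u_h}\le C_\theta\Big(\inf_{v_h\in\WW_h^+\oplus\VV_h^-}\tnorm{u-v_h}+\eps\tnorm u\Big),
\end{equation}
where $C_\theta=\sqrt{1+\theta^2}\,(1+\sqrt{\theta^2-1})\le2\theta^2$. In particular, $C_1=\sqrt2$.
\end{theorem}

\begin{proof}
On $\WW^+$ we introduce $(v,w)_h=b(v,w)+(v,w)_\C+(PTv,PTw)_\C$. Then $\|v\|_h\le\|v\|_E$ on $\WW^+$ and $\|v\|_E\le\theta\|v\|_h$ on $\WW_h^+$. Put $g=b_L-b$. The only property of the layer that we use is the following consequence of \eqref{eq:acc}:
\begin{equation}\label{eq:g}
0\le g(v,v)\le\eps\|v\|_h^2\qquad\text{for all }v\in\WW_h^+ .
\end{equation}
If $q=0$, then $u_h^-=-PTu_h^+$ and $\|u_h^+\|_h^2+g(u_h^+,u_h^+)=0$. This proves unique solvability.

Let $e=u^+-u_h^+$. Equations \eqref{eq:var2} and \eqref{eq:h2} give $u^--u_h^-=(I-P)u^--PTe$. Inserting this into the difference of \eqref{eq:var1} and \eqref{eq:h1} yields
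\begin{equation}\label{eq:err}
(e,\phi)_h-g(u_h^+,\phi)=\big((I-P)u^-,(I-P)T\phi\big)_\C\qquad\text{for all }\phi\in\WW_h^+ .
\end{equation}
Let $\delta_+$ be the $E$-distance of $u^+$ from $\WW_h^+$ and $\delta_-=\|(I-P)u^-\|_\C$. The square of the infimum in \eqref{eq:main} is $\delta_+^2+\delta_-^2$.

The $(\cdot,\cdot)_h$-orthogonal projection $\Pi_h$ onto $\WW_h^+$ has $E$-norm at most $\theta$. The same holds for $I-\Pi_h$, because a nontrivial projection in a Hilbert space and its complement have equal norms \cite{XZ}. With $v=\Pi_hu^+$ and $\rho=u^+-v$, we thus have $\|\rho\|_E\le\theta\delta_+$, $\|\rho\|_h\le\delta_+$, and $\|v\|_h\le\tnorm u$.

Choose $\phi=v-u_h^+$ in \eqref{eq:err}. The left side becomes $\|\phi\|_h^2+g(\phi,\phi)-g(v,\phi)$. By \eqref{eq:g} and $\|(I-P)T\phi\|_\C\le\sqrt{\theta^2-1}\,\|\phi\|_h$, we obtain
\[
\|\phi\|_h\le\eps\tnorm u+\sqrt{\theta^2-1}\,\delta_- .
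\]
Finally,
\[
u-u_h=\big[\rho+(I-P)u^--PT\rho\big]+\big[\phi-PT\phi\big].
\]
The squared norms of the two brackets are at most $(1+\theta^2)\delta_+^2+\delta_-^2$ and $(1+\theta^2)\|\phi\|_h^2$, respectively. This gives \eqref{eq:main}.
\end{proof}

For $\eps=0$, the function $u_h$ is exactly the Galerkin solution of \cite{ES12} with the dense form $b$.

\section{The $P_N$-finite element method}\label{sec:fem}

\subsection{Approximation spaces}
From now on, $\R$ is a convex polyhedron with a shape-regular, quasi-uniform tetrahedral mesh of size $h\le1$. Let $\XX_h^+$ and $\XX_h^-$ be the spaces of continuous piecewise linear and of piecewise constant functions, and set $\WW_h^+=\XX_h^+\otimes\SS_N^+$ and $\VV_h^-=\XX_h^-\otimes\SS_N^-$. Since $N$ is odd, (A5) holds. If $\mu$ and $k$ are constant in $r$ on each element, then $\theta=1$.

The sheets $z_1,\dots,z_L$ are sought in $\XX_h^\partial\otimes\SS_N^+$, where $\XX_h^\partial$ consists of the functions on $\partial\R$ that are continuous and piecewise linear on each face of $\R$. With test functions $y_j$ from the same space, we replace $b_L(u_h^+,v^+)$ in \eqref{eq:h1} by
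\begin{equation}\label{eq:ext}
\omega_0(u_h^+,v^+)_{\partial\D}+\sum_{j=1}^L\omega_j\Big[(u_h^+-z_j,v^+-y_j)_{\partial\D}+\tau_j^{-2}(A_{\tau_j}z_j,y_j)_{\partial\D}\Big].
\end{equation}

\subsection{Complexity estimates}

\begin{lemma}\label{lem:cost}
The system with \eqref{eq:ext} is equivalent to Problem~\ref{prob:h}. Its volume terms have $O(h^{-3}N^2)$ and its boundary terms have $O((L+1)h^{-2}N^2)$ nonzero entries. For the layers of Theorem~\ref{thm:layers}, elimination of $u_h^-$ leaves a symmetric positive definite system with the same bounds.
\end{lemma}

\begin{proof}
The normal is constant on each face. The pointwise minimizer $\tau_j^2(A_{\tau_j}+\tau_j^2)^{-1}u_h^+$ in \eqref{eq:sheet} therefore lies in $\XX_h^\partial\otimes\SS_N^+$, and it is the solution $z_j$. By Lemma~\ref{lem:sheet}, \eqref{eq:ext} then reduces to $b_L(u_h^+,v^+)$. On each face, every term of \eqref{eq:ext} is a tensor product of a spatial mass matrix with the identity or with $A_{\tau_j}$. The volume terms are sparse by the properties of spherical harmonics recalled in Section~\ref{sec:prelim}, and the matrix of $\C$ on $\VV_h^-$ is diagonal. The reduced matrix is positive definite because its block for the sheets is, and because the corresponding Schur complement is $(\cdot,\cdot)_h+g$.
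\end{proof}

For $N=O(h^{-1})$, the layer of Theorem~\ref{thm:layers}(a) thus gives quasi-optimality with no consistency error and with $O(h^{-3}N^2)$ entries. The next result holds without any relation between $h$ and $N$.

\begin{corollary}\label{cor:free}
Let (A1)--(A4) hold, and use the layer of Theorem~\ref{thm:layers}(c) with $\eps=h^2$ and $\sigma=h^3$. Then the volume terms have $O(h^{-3}N^2)$ entries, the layer has $O(h^{-2}(1+|\log h|)^2N^2)$ entries, and for all odd $N$
\begin{equation}\label{eq:free1}
\tnorm{u-u_h}\le C_\theta\inf_{v_h}\tnorm{u-v_h}+Ch^2\tnorm u .
\end{equation}
The constant $C$ depends only on $\overline\mu$, $\gamma$, $\R$, and the mesh regularity. If $\sgrad u^-\ne0$, which is the case whenever $0\le q\ne0$, there are $C_u$ and $h_0>0$, independent of $N$, such that
\begin{equation}\label{eq:free2}
\tnorm{u-u_h}\le(C_\theta+C_uh)\inf_{v_h}\tnorm{u-v_h}\qquad\text{for }h\le h_0 .
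\end{equation}
\end{corollary}

\begin{proof}
The discrete trace inequality, applied for each $s$, gives $h\|v\|_{\partial\D}^2\le C\|v\|^2$ on $\WW_h^+$. Together with \eqref{eq:friedrichs}, this yields
\[
0\le g(v,v)\le h^2\big(\|v\|_b^2+h\|v\|_{\partial\D}^2\big)\le Ch^2\|v\|_h^2 .
\]
So \eqref{eq:g} holds with $Ch^2$ in place of $\eps$, and \eqref{eq:free1} follows.

Let $w=\sgrad u^-$ and let $w_h$ be its elementwise mean in $r$. Let $\psi_h$ coincide on each element with the quartic bubble function of mean one. Then
\[
(w,\psi_hw_h)=\|w_h\|^2+(w-w_h,\psi_hw_h)\to\|w\|^2\qquad\text{as }h\to0 .
\]
For any $v^-$ that is piecewise constant in $r$, integration by parts on each element gives
\[
(w,\psi_hw_h)=-\big(u^--v^-,\sgrad(\psi_hw_h)\big)\le Ch^{-1}\|u^--v^-\|\,\|w\| .
\]
If $w\ne0$, the infimum in \eqref{eq:free1} is therefore at least $ch\|w\|$ for small $h$ and all $N$. This proves \eqref{eq:free2}.

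Finally, let $0\le q\ne0$. The source iteration started at zero is increasing, so $u$ dominates the uncollided density, which has positive outflow. Hence $\int_\D w=\int_{\partial\D}\xi u>0$.
\end{proof}

\section{Optimality of the layer}\label{sec:lower}

We compare with a much larger class of layers, for which neither symmetry nor positivity nor any spatial structure is required. Let $Y$ be the space of traces of $\WW_h^+$, graded by the even degrees $l$.

\begin{definition}\label{def:general}
A \emph{general layer} consists of a finite-dimensional space $Z=Z_0\oplus Z_2\oplus\cdots$ and a bilinear form $\mathcal A$ on $Y\times Z$. The form is nondegenerate on $Z$, and it does not couple components of $Y\times Z$ whose degrees differ by more than $2$. Its Schur complement on $Y$ is denoted by $\widetilde b$. The associated method is Problem~\ref{prob:h} with $\widetilde b$ in place of $b_L$.
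\end{definition}

The form \eqref{eq:ext} is a general layer with $\dim Z_l=L(2l+1)\dim\XX_h^\partial$ for $l<N$. So is the $P_N$-finite element layer of \cite{ES18} after elimination of its odd unknowns, for any mesh and any positive absorption. There, $\dim Z_l$ is $2l+1$ times the number of vertices outside $\overline\R$.

Let $J$ be the number of mesh vertices in the relative interiors of the faces of $\R$. Then $\dim\XX_h^\partial=(1+O(h))J$ and $J$ is of order $h^{-2}$ as $h\to0$.

\subsection{Reduction to the boundary form}

\begin{lemma}\label{lem:reduce}
Let $\eps\le1/2$ and let a general layer be given. Suppose that for every spatially constant medium satisfying (A2)--(A4) there is a constant $C'$ such that, for all $q\in L^2(\D)$, the method has a solution with
\begin{equation}\label{eq:hyp}
\tnorm{u-u_h}\le C'\inf_{v_h}\tnorm{u-v_h}+\eps\tnorm u .
\end{equation}
Then $|(\widetilde b-b)(v,\phi)|\le2\eps\|v\|_b\|\phi\|_b$ for all $v,\phi\in Y$.
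\end{lemma}

\begin{proof}
Let $\eta$ be the norm of $\widetilde b-b$ on $(Y,\|\cdot\|_b)$. Fix a medium and $v,\phi\in\WW_h^+$. Let $t_\pm(r,s)$ be the distance from $r$ to $\partial\R$ in the direction $\pm s$, and for $j\ge1$ put
\[
u_j=\mathbf 1_{\{t_++t_-\ge1/j\}}\big(1+\max(1-jt_+,0)-\max(1-jt_-,0)\big)\,v .
\]
The indicator is even in $s$ and constant along chords. Hence $u_j\in\WW$ and its inflow trace vanishes, so $u_j$ solves \eqref{eq:rte1}--\eqref{eq:rte2} for some source in $L^2(\D)$. Its even part is the indicator times $v$. Dominated convergence gives $\tnorm{u_j-v}\to0$.

By \eqref{eq:hyp}, the discrete solutions $w_j$ satisfy $\limsup_j\tnorm{u_j-w_j}\le\eps\|v\|_E$. With $e=u_j-w_j$, the equations \eqref{eq:var1} and \eqref{eq:h1} give
\[
|(\widetilde b-b)(w_j^+,\phi)|=|b(e^+,\phi)+(e^+,\phi)_\C-(e^-,T\phi)_\C|\le\tnorm e\,\|\phi\|_E .
\]
Replacing $w_j^+$ by $v$ changes the left side by at most $\eta\|w_j^+-v\|_b\|\phi\|_b$. In the limit,
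\begin{equation}\label{eq:etaE}
|(\widetilde b-b)(v,\phi)|\le\eps(1+\eta)\|v\|_E\|\phi\|_E .
\end{equation}

Now take a constant $\mu>1$, $\delta=\mu^{-2}$, and $k=\frac{\mu(1-\delta)}{2\pi\delta}\mathbf 1_{(-1,-1+\delta)}$. Then (A2)--(A4) hold with $\C\ge\mu\delta$. By the Funk--Hecke formula, the eigenvalue of $\C$ on $\mathcal H_l$ is $(1-(-1)^l)\mu+O(1/\mu)$ for each fixed $l$. Therefore $\|v\|_E\to\|v\|_b$ and $\|\phi\|_E\to\|\phi\|_b$ as $\mu\to\infty$. We conclude that $\eta\le\eps(1+\eta)$, and so $\eta\le2\eps$.
\end{proof}

\subsection{Averaged Cauchy matrices}
In the rest of this section, $c$ and $C$ are positive absolute constants. For an integer $K\ge2$ and $i\ge0$, we define the interlacing intervals
\[
I_i=100K\,e^{i/K}\,[1,e^{1/(4K)}],\qquad I_i'=e^{1/(2K)}I_i .
\]

\begin{lemma}\label{lem:cauchy}
Let $\phi_i$ and $\psi_i$ be probability measures on $I_i$ and $I_i'$, for $i$ in a finite initial range. The square matrix
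\[
G_{ij}=\iint\frac y{x+y}\,d\phi_i(x)\,d\psi_j(y)
\]
is invertible, and $\|G^{-1}\|_2\le CK^5e^{\pi^2K}$.
\end{lemma}

\begin{proof}
First consider point masses at $x_i$ and $y_j$. Cauchy's formula gives $\det G>0$ and
\[
|(G^{-1})_{ji}|=\frac1{y_j(x_i+y_j)}\cdot\frac{\prod_p(x_i+y_p)}{\prod_{p\ne i}|x_i-x_p|}\cdot\frac{\prod_p(y_j+x_p)}{\prod_{p\ne j}|y_j-y_p|}.
\]
We extract the larger number from each sum and difference. The last two fractions are then at most $\Theta x_i\prod_{p\ge i}(y_p/x_p)$ and $\Theta y_j\prod_{p>j}(x_p/y_p)$, where
\[
\Theta=\prod_{p\ge0}(1+e^{-p/K})^2\prod_{p\ge1}(1-e^{-(p-1/4)/K})^{-2}\le CK^2e^{\pi^2K/2}.
\]
The bound for $\Theta$ follows by comparison with the integrals $\int_0^\infty\log(1+e^{-t})\,dt=\pi^2/12$ and $-\int_0^\infty\log(1-e^{-t})\,dt=\pi^2/6$.

Thus $|(G^{-1})_{ji}|$ is at most $\Theta^2\prod_{j<p<i}(x_p/y_p)$ for $i>j$, and at most $\Theta^2\prod_{i\le p<j}(y_p/x_{p+1})$ for $i\le j$. Each factor is at most $e^{-1/(4K)}$, so
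\begin{equation}\label{eq:entries}
|(G^{-1})_{ji}|\le\Theta^2e^{-(|i-j|-1)/(4K)} .
\end{equation}

For general measures we use the composition argument of total positivity. By the Leibniz formula, every minor of $G$ is the mean of the corresponding minor for point masses, where the $x_i$ and $y_j$ are independent with laws $\phi_i$ and $\psi_j$. Inequality \eqref{eq:entries} bounds a cofactor by a fixed multiple of the positive determinant, so it is preserved by taking means. Summation over rows and columns gives $\|G^{-1}\|_2\le CK\Theta^2$.
\end{proof}

\subsection{Off-diagonal blocks of the half-space matrix}
In coordinates with polar axis $n$, an orthonormal basis of $\mathcal H_l$ is $Y_l^m=p_l(\xi)e_m(\varphi)$, $|m|\le l$. Here the $e_m$ are the real trigonometric functions, and $p_l$ is the normalized associated Legendre function of order $|m|$. Harmonics with different $m$ are $H$-orthogonal. We need the standard formulas
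\begin{equation}\label{eq:rec}
\xi p_l=a_{l+1}p_{l+1}+a_lp_{l-1},\qquad a_l=\Big(\frac{l^2-m^2}{4l^2-1}\Big)^{1/2},
\end{equation}
and, with $\chi_{2j}=4^{-j}\binom{2j}j\asymp(1+j)^{-1/2}$,
\begin{equation}\label{eq:zero}
p_l(0)^2=(l+\tfrac12)\chi_{l-m}\chi_{l+m}\quad(l-m\text{ even}),\qquad p_l'(0)=(2l+1)a_l\,p_{l-1}(0)\quad(l-m\text{ odd}).
\end{equation}
Let $\kappa_l$ be $p_l(0)$ in the first case and $p_l'(0)$ in the second. By \eqref{eq:rec} and \eqref{eq:zero}, $\kappa_l\kappa_{l+2}<0$. With $\Lambda_l=l(l+1)$, Green's formula for Legendre's equation on $(0,1)$ gives
\begin{equation}\label{eq:green}
\int_{-1}^1\operatorname{sign}(\xi)\,p_l\,p_{l'}\,d\xi=\pm\frac{2\kappa_l\kappa_{l'}}{\Lambda_{l'}-\Lambda_l}\qquad(l\text{ odd},\ l'\text{ even}),
\end{equation}
where the sign depends only on $m$.

\begin{lemma}\label{lem:block}
Let $l_0$ be even, $K\ge2$, $D=l_0-|m|>0$, and $B=\lfloor\log(D/(400K))\rfloor\ge1$. There are subspaces
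\[
U\subset\operatorname{span}\{Y_l^m:l\text{ even},\ l<l_0\},\qquad V\subset\operatorname{span}\{Y_l^m:l\text{ even},\ l_0<l\le\tfrac32l_0\}
\]
such that $\dim U\ge(K-1)B$ and
\[
\sup_{0\ne v\in V}\frac{H(u,v)}{\|v\|_H}\ge cK^{-7}e^{-\pi^2K}\|u\|_H\qquad\text{for all }u\in U .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Normalization.} We only use degrees in the window $|l-l_0|\le D/2$. There, $l-|m|\asymp D$ and $l+|m|\asymp l_0$. Hence $a_l\asymp a:=\sqrt{D/l_0}$ and $|\log(a_{l+1}/a_l)|\le C/D$. By \eqref{eq:zero}, $|\kappa_l\kappa_{l'}|\asymp l_0$ for odd $l$ and even $l'$.

For even degrees define $\varrho$ by $\varrho_{l_0}=1$ and $a_l\varrho_{l-1}+a_{l+1}\varrho_{l+1}=0$. These numbers alternate in sign and have modulus $\asymp1$. For a sequence $f$ on the even degrees, supported inside the window, put $w[f]=\sum_{l'}f_{l'}\varrho_{l'}Y_{l'}^m$. For odd $l$ put $(\Delta f)_l=f_{l-1}-f_{l+1}$. By \eqref{eq:rec},
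\[
\xi\,w[f]=\sum_la_l\varrho_{l-1}(\Delta f)_lY_l^m .
\]
With $|\cdot|$ denoting the Euclidean norm, it follows that
\begin{equation}\label{eq:norms}
\|w[f]\|_\S\asymp|f|,\qquad\|\xi\,w[f]\|_\S\asymp a|\Delta f| .
\end{equation}
Let $x_l=(\Lambda_{l_0}-\Lambda_l)/l_0$ for odd $l<l_0$ and $y_{l'}=(\Lambda_{l'}-\Lambda_{l_0})/l_0$ for even $l'>l_0$. The products $\varrho_{l-1}\kappa_l$ have a fixed sign, and so do the $\varrho_{l'}\kappa_{l'}$. If $f$ is supported below $l_0$ and $f'$ above $l_0$, then \eqref{eq:green} gives
\begin{equation}\label{eq:cauchyform}
H(w[f],w[f'])=\pm a\sum_{l,l'}\frac{\alpha_l(\Delta f)_l\;\alpha'_{l'}f'_{l'}}{x_l+y_{l'}}
\end{equation}
with positive numbers $\alpha_l\asymp1$ and $\alpha'_{l'}\asymp1$ that do not depend on $f,f'$.

\emph{Step 2: The spaces.} We have $x_l\ge l_0-l$ and $y_{l'}\ge l'-l_0$, and in both families consecutive points are at a distance between $2$ and $7$. The intervals $I_i,I_i'$ with $0\le i<KB$ lie in $[0,D/4]$ and have length at least $25$. We sort their indices into the groups $\nu K\le i<(\nu+1)K$, $0\le\nu<B$, and set $R_\nu=100Ke^\nu$. For $i$ in group $\nu$, the interval $I_i$ contains $n_i\asymp R_\nu/K$ points $x_l$. Likewise, $I_i'$ and its middle half each contain $\asymp R_\nu/K$ points $y_{l'}$.

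For $\zeta\in\RR^{KB}$, prescribe $(\Delta f)_l=\zeta_i/(\alpha_ln_i)$ if $x_l\in I_i$, and $(\Delta f)_l=0$ for all other $l$. We require that these increments sum to zero within each group, which imposes $B$ linear conditions on $\zeta$. The increments of group $\nu$ then define a sequence $f^\nu$ supported on at most $CR_\nu$ degrees below $l_0$. Its entries are bounded by $C\sqrt K|\zeta^\nu|$, where $\zeta^\nu$ is the part of $\zeta$ in that group. Let $u_\nu=w[f^\nu]$, and let $U$ be the space of the sums $u=\sum_\nu u_\nu$. Then $\dim U\ge(K-1)B$, and \eqref{eq:norms} gives
\[
\|u_\nu\|_\S^2\le CKR_\nu|\zeta^\nu|^2,\qquad\|\xi u_\nu\|_\S^2\le Ca^2KR_\nu^{-1}|\zeta^\nu|^2 .
\]

Next let $t_j$ be the tent function with support $I_j'$, scaled so that $\sum_{l'}\alpha'_{l'}t_j(y_{l'})/y_{l'}=1$. For $j$ in group $\nu$, it has height at most $CK$ and slope at most $CK^2/R_\nu$. Let $V$ consist of the functions $v=w[f']$ with $f'_{l'}=\sum_j\zeta'_jt_j(y_{l'})$ and $\zeta'\in\RR^{KB}$. The part $v_\nu$ of $v$ belonging to group $\nu$ satisfies
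\[
\|v_\nu\|_\S^2\le CKR_\nu|\zeta'^\nu|^2,\qquad\|\xi v_\nu\|_\S^2\le Ca^2K^3R_\nu^{-1}|\zeta'^\nu|^2 .
\]

\emph{Step 3: Conclusion.} For $\nu\le\nu'$,
\[
|H(u_\nu,u_{\nu'})|\le\|u_\nu\|_\S\|\xi u_{\nu'}\|_\S\le CaKe^{-(\nu'-\nu)/2}|\zeta^\nu|\,|\zeta^{\nu'}| .
\]
Summation gives $\|u\|_H^2\le CaK|\zeta|^2$. In the same way, $\|v\|_H^2\le CaK^2|\zeta'|^2$. By \eqref{eq:cauchyform}, $H(u,v)=\pm a\,\zeta^\top G\zeta'$ with a matrix $G$ as in Lemma~\ref{lem:cauchy}: the measure $\phi_i$ is uniform on the points $x_l\in I_i$, and $\psi_j$ gives the mass $\alpha'_{l'}t_j(y_{l'})/y_{l'}$ to $y_{l'}$. The choice $\zeta'=\pm G^\top\zeta$ and Lemma~\ref{lem:cauchy} prove the assertion.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $C_0\le\lambda\le N/C_0$, and let a general layer satisfy the hypothesis of Lemma~\ref{lem:reduce} with $\eps=e^{-\lambda}$. Then, for every even $l$ with $N/2\le l\le2N/3$,
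\begin{equation}\label{eq:lower}
\dim Z_l\ge J(2l+1)\,\frac{\lambda-9\log\lambda}{\pi^2}\,\log\frac N{C_0\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Fix such a degree $l_0$ and let $K=\lfloor\pi^{-2}(\lambda-8\log\lambda)\rfloor$. If $C_0$ is large, then $2\le K\le\lambda$, $K-1\ge\pi^{-2}(\lambda-9\log\lambda)$, and the constant of Lemma~\ref{lem:block} satisfies $cK^{-7}e^{-\pi^2K}>2\eps$.

The trace of the hat function of each of the $J$ vertices is supported in one face. Orthonormalization on each face gives functions $\varphi_1,\dots,\varphi_J$ with $b(\varphi_iv,\varphi_jw)=\delta_{ij}H(v,w)$, where $H$ is formed with the normal of the face of $\varphi_i$. Let $\mathcal U,\mathcal V\subset Y$ be the sums of the spaces $\varphi_iU$ and $\varphi_iV$ over all $i$ and all $m$ to which Lemma~\ref{lem:block} applies. Summands with different $(i,m)$ are $b$-orthogonal. Hence
\begin{equation}\label{eq:infsup}
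\sup_{0\ne v\in\mathcal V}\frac{b(u,v)}{\|v\|_b}>2\eps\|u\|_b\qquad\text{for }0\ne u\in\mathcal U .
\end{equation}
Since $\sum_{|m|<l_0}\log(l_0-|m|)\ge(2l_0-1)(\log l_0-1)$, we have
\[
\dim\mathcal U\ge J(K-1)(2l_0-1)\Big(\log\frac{l_0}{400K}-2\Big)\ge J(K-1)(2l_0+1)\Big(\log\frac{l_0}{400K}-3\Big).
\]
For $C_0\ge800e^3$, this is at least the right side of \eqref{eq:lower}.

It remains to show that $\dim Z_{l_0}\ge\dim\mathcal U$. Suppose not. We look for $u\in\mathcal U$ and $z\in\bigoplus_{l<l_0}Z_l$ with
\[
\mathcal A\big((u,z),(0,y)\big)=0\qquad\text{for all }y\in Z .
\]
Both $u$ and $z$ have degrees at most $l_0-2$, so the equations hold automatically for $y\in Z_l$ with $l>l_0$. There are thus more unknowns than equations, and a nonzero solution exists. It has $u\ne0$, because $\mathcal A$ is nondegenerate on $Z$. The functions $v\in\mathcal V$ have degrees at least $l_0+2$, so $\widetilde b(u,v)=\mathcal A((u,z),(v,0))=0$. This contradicts \eqref{eq:infsup} and Lemma~\ref{lem:reduce}.
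\end{proof}

\begin{remark}\label{rem:sharp}
Measure the size of a general layer by $\max_l\dim Z_l/(J(2l+1))$. For the layer \eqref{eq:ext}, this is $(1+O(h))L$. Theorems~\ref{thm:layers} and~\ref{thm:main} give \eqref{eq:hyp} if the accuracy is $\eps/\sqrt2$. Together with Theorem~\ref{thm:lower}, they determine the smallest size for which \eqref{eq:hyp} holds with $\eps=e^{-\lambda}$. For large $\lambda$ and $N$ and small $h$, it is
\[
\asymp\min\{N,\ \lambda\log(2+N/\lambda)\}.
\]
It equals $(1+o(1))\pi^{-2}\lambda\log(N/\lambda)$ as $\lambda\to\infty$, $N/\lambda\to\infty$, and $h\to0$, at any relative speed.

Suppose now that \eqref{eq:hyp} holds with $\eps=0$ for just one medium. Then \eqref{eq:etaE} gives $\widetilde b=b$, and the above proof applies with $\lambda=N/(eC_0)$. Summing \eqref{eq:lower} over $l$, we get $\dim Z\ge cJN^3$ for large $N$. A layer without consistency error and with $O(h^{-3}N^2)$ unknowns therefore exists precisely in the regime $N=O(h^{-1})$.
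\end{remark}

\section{Discussion and further applications}\label{sec:disc}

We have replaced the meshed layer behind \eqref{eq:old} by boundary fields, and we have determined how many of them are needed for a given consistency error. Three limitations should be noted.
\begin{itemize}
\item The lower bound concerns layers in the sense of Definition~\ref{def:general}. It says nothing about matrix-free evaluation of \eqref{eq:b} by rotations or fast spherical transforms \cite{Tyg}, which use couplings between distant degrees.
\item For $\eps>0$, it concerns estimates that are uniform in the medium. If the constants may depend on the medium, the proof of Corollary~\ref{cor:free} shows that $\log N$ can be replaced by $\log(1/(h\eps))$.
\item The lower-order constants in Theorem~\ref{thm:layers}(b) are not optimized, and for moderate $N$ the exact layer (a) is the smaller one. We have not carried out numerical tests.
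\end{itemize}

\paragraph{Least-squares formulations.}
Assumption (A4) excludes voids. It can be dropped by combining the layer with the least-squares method of \cite{MRS}; the use of an absorbing layer in that method was suggested in the last section of \cite{ES18}. By Theorem~\ref{thm:wp}, the norm
\[
\|v\|_*^2=\|\sgrad v+\C v\|^2+\|v_-\|_b^2
\]
is equivalent to $\|v\|_\WW$, and $\|v_-\|_b^2=\frac12b(v,v)-\frac12(\xi v,v)_{\partial\D}$. Let $u_h$ minimize
\[
\|\sgrad v+\C v-q\|^2+\tfrac12b_L(v,v)-\tfrac12(\xi v,v)_{\partial\D}\qquad\text{over }v\in\XX_h^+\otimes\SS_N .
\]
Lemma~\ref{lem:sheet} and Theorem~\ref{thm:layers} cover both parities. With sheets in $\XX_h^\partial\otimes\SS_N$, the system therefore obeys the sparsity bounds of Lemma~\ref{lem:cost}.

\begin{theorem}
Let (A1)--(A3) hold and let the layer have accuracy $\eps\ge0$. Then $u_h$ exists, is unique, and satisfies
\[
\|u-u_h\|_*\le\inf_{v_h\in\XX_h^+\otimes\SS_N}\|u-v_h\|_*+C\eps\|q\| ,
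\]
where $C$ depends only on $\overline\mu$ and $\operatorname{diam}\R$.
\end{theorem}

\begin{proof}
On the discrete space, $g=b_L-b$ satisfies $0\le g(v,v)\le\eps\|v\|_b^2\le C\eps\|v\|_*^2$. The functional is thus coercive and strictly convex, and its minimizer is characterized by
\[
(u_h,\phi)_*+\tfrac12g(u_h,\phi)=(u,\phi)_*\qquad\text{for all discrete }\phi .
\]
Let $v$ be the $*$-orthogonal projection of $u$ onto the discrete space and $\phi=v-u_h$. Then
\[
\|\phi\|_*^2=\tfrac12g(u_h,\phi)\le\tfrac12g(v,\phi)\le C\eps\|v\|_*\|\phi\|_* .
\]
Since $\|v\|_*\le\|u\|_*=\|q\|$, the triangle inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADGK} S.~Asvadurov, V.~Druskin, M.~N. Guddati, and L.~Knizhnerman, \emph{On optimal finite-difference approximation of PML}, SIAM J. Numer. Anal., 41 (2003), pp.~287--305.

\bibitem{BBL} B.~Beckermann, J.~Bisch, and R.~Luce, \emph{On the rational approximation of Markov functions, with applications to the computation of Markov functions of Toeplitz matrices}, arXiv:2106.05098, 2021.

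\bibitem{BT} B.~Beckermann and A.~Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl., 38 (2017), pp.~1227--1248.

\bibitem{BST} J.~B\"unger, N.~Sarna, and M.~Torrilhon, \emph{Stable boundary conditions and discretization for $P_N$ equations}, J. Comput. Math., 40 (2022), pp.~979--1005.

\bibitem{Darg} S.~Dargaville, A.~G. Buchan, R.~P. Smedley-Stevenson, P.~N. Smith, and C.~C. Pain, \emph{Angular adaptivity with spherical harmonics for Boltzmann transport}, arXiv:1903.05466, 2019.

\bibitem{DGK} V.~Druskin, S.~G\"uttel, and L.~Knizhnerman, \emph{Near-optimal perfectly matched layers for indefinite Helmholtz problems}, SIAM Rev., 58 (2016), pp.~90--116.

\bibitem{ES12} H.~Egger and M.~Schlottbom, \emph{A mixed variational framework for the radiative transfer equation}, Math. Models Methods Appl. Sci., 22 (2012), 1150014.

\bibitem{ES14} H.~Egger and M.~Schlottbom, \emph{An $L^p$ theory for stationary radiative transfer}, Appl. Anal., 93 (2014), pp.~1283--1296.

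\bibitem{ES18} H.~Egger and M.~Schlottbom, \emph{A perfectly matched layer approach for radiative transfer in highly scattering regimes}, arXiv:1802.08305, 2018. Journal version: SIAM J. Numer. Anal., 57 (2019). Section numbers refer to the preprint.

\bibitem{Gon} A.~A. Gonchar, \emph{On the speed of rational approximation of some analytic functions}, Math. USSR Sb., 34 (1978), pp.~131--145.

\bibitem{HW} T.~Hagstrom and T.~Warburton, \emph{Complete radiation boundary conditions: minimizing the long time error growth of local methods}, SIAM J. Numer. Anal., 47 (2009), pp.~3678--3704.

\bibitem{IDK} D.~Ingerman, V.~Druskin, and L.~Knizhnerman, \emph{Optimal finite difference grids and rational approximations of the square root I. Elliptic problems}, Comm. Pure Appl. Math., 53 (2000), pp.~1039--1066.

\bibitem{KS} S.~Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, New York, 1966.

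\bibitem{MRS} T.~A. Manteuffel, K.~J. Ressel, and G.~Starke, \emph{A boundary functional for the least-squares finite-element solution of neutron transport problems}, SIAM J. Numer. Anal., 37 (2000), pp.~556--586.

\bibitem{Mou} J.~E. Moussa, \emph{Minimax separation of the Cauchy kernel}, arXiv:1909.06911, 2019.

\bibitem{PCA} S.~Powell, B.~T. Cox, and S.~R. Arridge, \emph{A pseudospectral method for solution of the radiative transport equation}, arXiv:1801.06364, 2018.

\bibitem{Tyg} M.~Tygert, \emph{Fast algorithms for spherical harmonic expansions, III}, arXiv:0910.5435, 2009.

\bibitem{XZ} J.~Xu and L.~Zikatanov, \emph{Some observations on Babu\v ska and Brezzi theories}, Numer. Math., 94 (2003), pp.~195--202.

\end{thebibliography}
\end{document}
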